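\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{theoi}{Theorem}
\newenvironment{pf}{\noindent{\bfseries Proof:}}{\ \hfill $\Box$\medskip}

\def\B{\mathbb{B}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Af{\mathbb{A}_f}
\def\K{\mathbf{K}}
\def\ee{\mathbf{e}}

\begin{document}
\title{Conjugacy of Torsion in Complex Hyperbolic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

An element $g$ of a group $\Gamma$ is {\em conjugacy distinguished} if every element which is conjugate to $g$ in all finite quotients of $\Gamma$ is conjugate to $g$ in $\Gamma$. The group is {\em conjugacy separable} if all its elements are conjugacy distinguished. It is {\em conjugacy separable on torsion} if any two non-conjugate elements of finite order remain non-conjugate in some finite quotient.

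Reid and Stover \cite[Question 5.4]{RS} ask whether complex hyperbolic lattices are conjugacy separable, and whether they are conjugacy separable on torsion.

In complex dimension $1$ both answers are positive \cite{FR}. Conjugacy separability also holds for fundamental groups of compact orientable $3$-manifolds \cite{HWZ}, and it fails for $SL_n(\Z)$, $n\ge 3$ \cite{Ste}. Minasyan and Zalesskii \cite{MZ} proved it for virtually compact special hyperbolic groups. They treat elements of prime order by cohomology, using the fact that these groups are good in the sense of Serre. For cocompact lattices in $PU(n,1)$ with $n\ge2$, goodness is an open problem \cite{Sto}.

Some control of degree $2$ is nevertheless available for the arithmetic lattices of the simplest type. Kazhdan \cite{Ka} constructed classes of degree $1$ by means of theta series. Building on Kudla--Millson \cite{KM} and Bergeron--Millson--Moeglin \cite{BMM}, Stover and Toledo \cite{ST} showed that totally geodesic divisors on compact congruence quotients are virtually sums of cup products of such classes. They deduced that the associated central extensions are residually finite. Hill \cite{Hi} obtained residual finiteness results for central extensions of lattices with cusps.

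In this article we answer the question on torsion for those elements of congruence lattices of the simplest type which are diagonalizable over the underlying CM field. The result holds in every dimension, with or without cusps. It covers all complex reflections, all reflections in points and, in even dimension, all involutions. It also gives a complete answer for the congruence subgroups of the principal group of level $2$ or of level $1-\zeta$. Congruence quotients cannot achieve this: we show that they may merge arbitrarily many classes of involutions.

The proof has two steps. An elliptic element which rotates a hyperplane acts non-trivially on a fiber of the line bundle defined by the corresponding divisor. We first show that this action can be read in a finite quotient, built from a Heisenberg group. An elliptic element with the same image in that quotient must then have its fixed points on the divisor. Next we let the level of the divisor tend to infinity. This forces a profinite conjugating element to be rational on a large subspace, and strong approximation takes care of the complement.

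Section 1 introduces special divisors and the forms which represent them. Section 2 expresses these forms through holomorphic one-forms. Section 3 constructs the finite quotients. Section 4 proves the rationality statement, and Section 5 deduces the main theorem.

The question of Reid and Stover is not settled here in full. We say nothing about elements of infinite order, non-congruence lattices, or lattices which are not of the simplest type. Nor does the method reach all elliptic elements. For instance, an element with irreducible characteristic polynomial preserves no rational hyperplane, and the argument does not apply to it.

\subsection*{Notations}
\addcontentsline{toc}{subsection}{Notations}

Throughout, $F$ is a totally real field of degree $d\ge1$, $\Af$ is its ring of finite ad\`eles, and $E$ is a totally imaginary quadratic extension of $F$. We fix embeddings $\sigma_1,\dots,\sigma_d:E\to\C$, one above each real place of $F$.

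Let $(V,h)$ be a hermitian space of dimension $n+1\ge3$ over $E$, with $h$ linear in the first variable, and write $h(w)=h(w,w)$. Put $(V_j,h_j)=(V,h)\otimes_{\sigma_j}\C$. We assume that $h_1$ has signature $(n,1)$ and that $h_j$ is positive definite for $j>1$. The ball $\B$ is the set of negative lines in $V_1$.

For an $\mathcal O_E$-lattice $\Lambda\subset V$, let $\K(N)\subset SU(V)(\Af)$ be the group of elements which preserve $\widehat\Lambda=\Lambda\otimes\widehat\Z$ and act trivially on $\Lambda/N\Lambda$. Set $\Gamma(N)=SU(V)\cap\K(N)$. For $N\ge3$ this group is torsion-free, and we identify it with its image in $PU(V_1)$.

A {\em congruence lattice} is a discrete subgroup $\Gamma\subset PU(V_1)$ containing some $\Gamma(N)$. This notion does not depend on $\Lambda$. Every element of $\Gamma$ commensurates $\Gamma(N)$, and is therefore represented by a similitude of $V$ \cite{Bo}. We call an element {\em split} if it has finite order and this similitude is diagonalizable over $E$.

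We write $\ee(t)=\exp(2\pi i t)$.

\subsection*{Statement of the Main Theorem}
\addcontentsline{toc}{subsection}{Statement of the Main Theorem}

\begin{theoi}\label{main}
Let $V$ be as above.
\begin{itemize}
\item[{\bfseries(a)}] Every split element of a congruence lattice $\Gamma$ is conjugacy distinguished.

More generally, let $G\subset\Gamma$ be a finite subgroup whose split elements have the same common fixed set in $\B$ as $G$. If a homomorphism $\alpha:G\to\Gamma$ is conjugate to the inclusion in every finite quotient of $\Gamma$, then it is conjugate to the inclusion in $\Gamma$.

\item[{\bfseries(b)}] Let $\zeta\in E$ be a root of unity of prime order, for instance $\zeta=-1$. Every congruence lattice contained in the image of
\[
\{\gamma\in U(\Lambda)\ :\ \gamma\equiv1 \bmod (1-\zeta)\Lambda\}
\]
is conjugacy separable on torsion.

\item[{\bfseries(c)}] For every $m$, some congruence lattice $\Gamma$ contains $m$ pairwise non-conjugate split involutions which are all conjugate modulo each normal subgroup of $\Gamma$ containing a group $\Gamma(M)$.
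\end{itemize}
\end{theoi}

\noindent{\bfseries Remarks.}
{\em A complex reflection of $\Gamma$ in a hyperplane or in a point is split. Indeed, its two eigenvalues have the distinct multiplicities $n$ and $1$, so both lie in $E$.

Suppose that $p$ is a prime not dividing $n+1$ and that $E$ contains the $p$-th roots of unity. Then every element of order $p$ is split. For it is annihilated by some $T^p-\lambda\in E[T]$, which either splits or is irreducible, and the second case would force $p\mid n+1$. In particular all involutions are split when $n$ is even.}

\section{Special divisors}

\subsection{Basic facts}

For $w\in V_1$ and $z\in\B$, put
\[
R(w,z)=|h_1(e_0,w)|^2,
\]
where $e_0$ is a generator of $z$ with $h_1(e_0)=-1$. For $w\ne0$, the zero set $H_w$ of $R(w,\cdot)$ is a complex hyperplane if $h_1(w)>0$, and is empty otherwise.

The form $h_1(w)+2R(w,z)$ is positive definite on $V_1$. Hence, for a fixed $t\in F$ and for $z$ in a compact set, there are constants $\epsilon,C>0$ such that
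\begin{equation}\label{growth}
R(w,z)\ge\epsilon\|w\|^2-C\qquad\text{whenever } w\in V,\ h(w)=t .
\end{equation}
Here $\|\cdot\|$ is a fixed norm on $V\otimes_\Q\R$. We obtain at once:

\begin{lem}\label{finite}
For $t\in F$, only finitely many $w\in\Lambda$ with $h(w)=t$ are such that $H_w$ meets a given compact subset of $\B$.
\end{lem}

\begin{defi}
For $v\in\Lambda$ with $h_1(v)>0$ and for $N\ge3$, set
\[
S(v,N)=\{w\in v+N\Lambda\ :\ h(w)=h(v)\},\qquad D(v,N)=\sum_{w\in S(v,N)}H_w .
\]
\end{defi}

The divisor $D(v,N)$ is locally finite and $\Gamma(N)$-invariant. It descends to the manifold $\Gamma(N)\backslash\B$, and we denote its class by $[D(v,N)]\in H^2(\Gamma(N),\Z)$.

We will use strong approximation \cite[Theorem 7.12]{PR} in the following form. If $V'\subset V$ is a non-degenerate subspace on which $h_1$ takes negative values, then $SU(V')$ is dense in $SU(V')(\Af)$. When $\dim V'=1$, both groups are trivial.

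\subsection{Kudla--Millson forms}

Identify $T_z\B$ with $\mathrm{Hom}(z,z^\perp)$. To a sesquilinear form $\sum a_{jk}\,dz_j\otimes d\bar z_k$ we attach the $(1,1)$-form $\frac{i}{2\pi}\sum a_{jk}\,dz_j\wedge d\bar z_k$. For $c>0$ and $w\in V_1$, let $A_c(w)$ be the smooth form attached to
\begin{equation}\label{KMform}
(X,X')\mapsto e^{-cR(w,z)}\Big(c\,h_1(Xe_0,w)\,h_1(w,X'e_0)-h_1(Xe_0,X'e_0)\Big).
\end{equation}
Up to normalization this is the form of \cite{KM}. The next lemma is standard, and its proof uses Kudla's Green function \cite{Ku}.

\begin{lem}\label{green}
The forms $A_c(w)$ are closed. The series $\sum_{w\in S(v,N)}A_c(w)$ represents the image of $[D(v,N)]$ in de Rham cohomology.
\end{lem}

\begin{pf}
The form $A_c(0)$ is a multiple of the K\"ahler form. For $w\ne0$, write $R=R(w,\cdot)$ and put
\[
\xi_w=\int_1^\infty e^{-cRs}\,\frac{ds}{s}.
\]
As a function of $\log R$, it has first derivative $-e^{-cR}$ and second derivative $cRe^{-cR}$. In the chart $u\mapsto\C(e_0+u)$, $u\in z^\perp$, we have
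\[
R=\frac{|h_1(e_0+u,w)|^2}{1-h_1(u)} .
\]
Differentiating at $u=0$ gives $\frac i{2\pi}\partial\bar\partial\xi_w=A_c(w)$ outside $H_w$. Since $\xi_w+\log R$ is smooth, the Poincar\'e--Lelong formula yields the equality of currents
\[
\tfrac i{2\pi}\partial\bar\partial\xi_w=A_c(w)-[H_w].
\]
Thus $A_c(w)$ is closed. By \eqref{growth} this equality can be summed over $S(v,N)$, and $\sum\xi_w$ is $\Gamma(N)$-invariant.
\end{pf}

\section{One-forms attached to theta functions}

The aim of this section is Proposition \ref{cup}. For $d>1$ it is contained in \cite[Theorem 3.4]{ST}. The underlying factorization of the Kudla--Millson form is found in \cite{BMM}. We give a direct proof, which also applies in the non-compact case $d=1$.

\subsection{Definition, basic properties}

Choose $\delta\in E$ with $\sigma_j(\delta)=i\kappa_j$ and $\kappa_j>0$ for all $j$. For $z\in\B$, let $J_z$ be the complex structure on $V_\R=V\otimes_\Q\R=\bigoplus_j V_j$ which is multiplication by $-i$ on $z$, and by $i$ on $z^\perp$ and on the $V_j$ with $j>1$. Decompose the $V_1$-component of $u$ as $u_++u_-\in z^\perp\oplus z$, and set
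\[
\langle u,u'\rangle=\kappa_1h_1(u_+,u'_+)-\kappa_1h_1(u'_-,u_-)+\sum_{j>1}\kappa_jh_j(u_j,u'_j).
\]
This is a positive hermitian form on $(V_\R,J_z)$. Its imaginary part is the rational symplectic form $-\frac12\mathrm{Tr}_{E/\Q}(\delta h)$, which does not depend on $z$. For $w\in V$ we have
\begin{equation}\label{major}
\langle w,w\rangle=2\kappa_1R(w,z)+\sum_j\kappa_jh_j(w).
\end{equation}

The $(-i)$-eigenspace of $J_z$ in $V_\R\otimes\C$ varies holomorphically with $z$. Taking the quotient by it, the spaces $(V_\R,J_z)$ form a holomorphic bundle
\[
\mathcal A=(V_1/\mathcal L)\oplus\mathcal L^*\oplus V_2\oplus\dots\oplus V_d .
\]
Here $\mathcal L$ is the tautological line bundle, and the fiber of the first summand is the subspace $z^\perp$. In particular there is an $SU(V)$-equivariant isomorphism $\det\mathcal A^*\simeq\mathcal L^{\otimes2}$, which is isometric up to a constant.

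Put $r=(n+1)d$. A symplectic $\Q$-basis identifies $V$ with $\Q^r\times\Q^r$ and gives a holomorphic trivialization $\mathcal A\simeq\C^r$. In these coordinates
\[
w=(a,b)\ \text{ becomes }\ a+\tau b,\qquad \langle u,u'\rangle={}^tu\,Y^{-1}\bar u',
\]
where $\tau=\tau(z)$ is a holomorphic map to the Siegel half space and $Y=\mathrm{Im}\,\tau$. The section $du_1\wedge\dots\wedge du_r$ of $\det\mathcal A^*$ has squared norm $\det Y$. As $\B$ is simply connected, it is the square of a nowhere vanishing holomorphic section $e$ of $\mathcal L$, and
\begin{equation}\label{norme}
-h_1(e)=\mathrm{const}\cdot(\det Y)^{1/2}.
\end{equation}

For a finite dimensional $\Q$-vector space $W$, let $\mathcal S(W)$ be the complex span of the characteristic functions of cosets of lattices in $W$. For $f\in\mathcal S(\Q^r)$, put
\[
\theta_f(\tau,u)=\sum_{p\in\Q^r}f(p)\,\ee\big(\tfrac12\,{}^tp\tau p+{}^tpu\big).
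\]
Let $\theta'_f$ be the differential of $\theta_f$ with respect to $u$ at $u=0$. It is a holomorphic section of $\mathcal A^*$.

\begin{defi}
The holomorphic one-form $\omega_f$ on $\B$ is given by $\omega_f(X)=\theta'_f(Xe)$ for $X\in\mathrm{Hom}(\mathcal L,V_1/\mathcal L)$.
\end{defi}

\begin{lem}\label{inv}
Each $\omega_f$ is invariant under a subgroup of finite index in $\Gamma(N)$.
\end{lem}

\begin{pf}
By linearity we may assume that $\theta_f$ is a theta function with rational characteristics. The classical transformation formula \cite{Ig} says that, for $\gamma=\left(\begin{smallmatrix}*&*\\ P&Q\end{smallmatrix}\right)$ in a suitable congruence subgroup of $Sp_{2r}(\Z)$,
\[
\theta_f\big(\gamma\tau,{}^t(P\tau+Q)^{-1}u\big)=\varepsilon\,\det(P\tau+Q)^{1/2}\,\ee\big(\tfrac12{}^tu(P\tau+Q)^{-1}Pu\big)\,\theta_f(\tau,u)
\]
with $\varepsilon^8=1$. Differentiate at $u=0$. We find that a subgroup of finite index in $\Gamma(N)$ multiplies the section $\theta'_f\otimes e$ of $\mathcal A^*\otimes\mathcal L$ by eighth roots of unity. The form $\omega_f$ is a component of this section.
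\end{pf}

\subsection{Product formula}

From now on we take $c=\pi\kappa_1$ and put $q(w)=\exp\big(-\frac\pi2\sum_j\kappa_jh_j(w)\big)$. For $\phi\in\mathcal S(V)$, define
\[
\Theta(\phi)=\sum_{w\in V}\phi(w)\,q(w)\,A_c(w).
\]
By \eqref{major}, this series converges locally uniformly together with its derivatives. Its sum is a closed form by Lemma \ref{green}.

\begin{lem}\label{product}
The forms $\Theta(\phi)$ are exactly the linear combinations of the forms $\omega_f\wedge\overline{\omega_{f'}}$. Every $\omega_f$ is closed.
\end{lem}

\begin{pf}
Expand $\theta_f(\tau,u)\overline{\theta_{f'}(\tau,u')}$ as a sum over $(p,p')$, and substitute $p=s+b/2$ and $p'=s-b/2$. The general term is $f(s+b/2)\overline{f'(s-b/2)}$ times the exponential of
\[
-2\pi\,{}^tsYs+2\pi i\,{}^ts\big((\mathrm{Re}\,\tau)b+u-\bar u'\big)-\tfrac\pi2\,{}^tbYb+\pi i\,{}^tb(u+\bar u').
\]
Apply Poisson summation in $s$, with dual variable $a$, and write $w=a+\tau b$. We obtain
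\begin{multline*}
\det(2Y)^{1/2}\,\theta_f(\tau,u)\overline{\theta_{f'}(\tau,u')}\\
=\sum_{w\in V}\phi(w)\exp\Big(-\tfrac\pi2\langle w,w\rangle-\pi\langle u,w\rangle+\pi\langle w,u'\rangle-\tfrac\pi2\,{}^t(u-\bar u')Y^{-1}(u-\bar u')\Big).
\end{multline*}
Here $\phi$ arises from $f\otimes\overline{f'}$ by a linear change of variables followed by the finite adelic Fourier transform in $s$. Both operations are invertible, so the functions $\phi$ obtained in this way span $\mathcal S(V)$.

The part which is bilinear in $(u,\bar u')$ reads
\[
\det(2Y)^{1/2}\,\theta'_f(u)\overline{\theta'_{f'}(u')}
=\pi\sum_{w}\phi(w)\big(\langle u,u'\rangle-\pi\langle u,w\rangle\langle w,u'\rangle\big)e^{-\frac\pi2\langle w,w\rangle}.
\]
Take $u=Xe$ and $u'=X'e$. These vectors lie in $z^\perp$, so $\langle u,w\rangle=\kappa_1h_1(u,w)$, and similarly for the other pairings. Comparing with \eqref{KMform}, \eqref{major} and \eqref{norme}, we see that $\omega_f\wedge\overline{\omega_{f'}}$ is a non-zero constant times $\Theta(\phi)$. This proves the first assertion.

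In particular $\omega_f\wedge\overline{\omega_f}$ is closed. The $(2,1)$-part of its differential is $d\omega_f\wedge\overline{\omega_f}$. Hence $d\omega_f$ vanishes wherever $\omega_f$ does not, and so it vanishes everywhere.
\end{pf}

\subsection{Special divisors as cup products}

\begin{prop}\label{cup}
There are a subgroup $\Delta\subset\Gamma(N)$ of finite index, an integer $a\ge1$ and classes $\beta_i,\beta'_i\in H^1(\Delta,\Z)$, $1\le i\le l$, such that
\[
a\,[D(v,N)]=\sum_{i=1}^l\beta_i\cup\beta'_i\quad\text{in } H^2(\Delta,\Z).
\]
\end{prop}

\begin{pf}
Let $\mathcal C\subset H^2(\Gamma(N),\C)$ be the set of classes which become sums of cup products of degree one classes on some subgroup of finite index. It is a linear subspace of a finite dimensional space.

For $x\in F\otimes_\Q\R$, consider the closed $\Gamma(N)$-invariant form
\[
\Theta_x=\sum_{w\in v+N\Lambda}\ee\big(\mathrm{Tr}_{F/\Q}(x\,h(w))\big)\,q(w)\,A_c(w).
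\]
If $x\in F$, then $\Theta_x=\Theta(\phi)$ for some $\phi\in\mathcal S(V)$. Its class then lies in $\mathcal C$, by Lemmas \ref{inv} and \ref{product}. The periods of $\Theta_x$ over compact cycles are continuous in $x$, so the class of $\Theta_x$ lies in $\mathcal C$ for every $x$.

Now $\Theta_x$ is periodic in $x$ under a lattice, and its Fourier coefficient of index $h(v)$ is
\[
q(v)\sum_{w\in S(v,N)}A_c(w).
\]
By Lemma \ref{green}, the complex class of $D(v,N)$ therefore lies in $\mathcal C$. This class is rational and the cup product is defined over $\Q$. So, on a subgroup $\Delta$ of finite index, it is a sum of cup products of rational classes. Multiplying by an integer clears denominators and torsion.
\end{pf}

\section{Subgroups attached to a special divisor}

\subsection{A central extension}

Let $D=D(v,N)$, and let $\Gamma_D\supset\Gamma(N)$ be a congruence lattice preserving $D$. As $\B$ is Stein and contractible, $D$ is the divisor of a holomorphic function $s$. For $\gamma\in\Gamma_D$, the quotient
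\[
j(\gamma,z)=s(\gamma z)/s(z)
\]
extends to a nowhere vanishing holomorphic function of $z$.

Let $\widetilde\Gamma_D$ be the group of pairs $(\gamma,\ell)$, where $\gamma\in\Gamma_D$ and $\ell$ is a holomorphic function with $\ee(\ell)=j(\gamma,\cdot)$. The product is
\[
(\gamma,\ell)(\gamma',\ell')=(\gamma\gamma',\ell\circ\gamma'+\ell').
\]
This is a central extension of $\Gamma_D$ by the group $\Z$ of pairs $(1,m)$. Over $\Gamma(N)$, its class is $[D]$ up to sign.

The use of a Heisenberg group in the next proof comes from \cite{ST}.

\begin{lem}\label{heis}
For every $k\ge1$ there is a normal subgroup $\widetilde K\subset\widetilde\Gamma_D$ of finite index, lying over a subgroup of $\Gamma(N)$, such that $\widetilde K\cap\Z\subset k\Z$.
\end{lem}

\begin{pf}
Take $\Delta$, $a$, $\beta_i$ and $\beta'_i$ from Proposition \ref{cup}, and let $\widetilde\Delta$ be the preimage of $\Delta$. The integral Heisenberg group $\mathrm{Heis}_l(\Z)$ is the central extension of $\Z^{2l}$ whose class is the standard symplectic form. The pullback of this class by $(\beta_i,\beta'_i):\Delta\to\Z^{2l}$ is $a[D]$. Hence there is a homomorphism $\widetilde\Delta\to\mathrm{Heis}_l(\Z)$ which is multiplication by $\pm a$ on the central subgroups $\Z$.

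The kernel of the composite map to the finite group $\mathrm{Heis}_l(\Z/ak\Z)$ meets $\Z$ in $k\Z$. Let $\widetilde K$ be the intersection of the conjugates of this kernel in $\widetilde\Gamma_D$.
\end{pf}

\begin{prop}\label{rotation}
Let $g\in\Gamma_D$ fix a point $x\in\B$. There is a normal subgroup $K\subset\Gamma_D$ of finite index with the following property: if $g'\in gK$ fixes a point $y\in\B$, then $j(g',y)=j(g,x)$.
\end{prop}

\begin{pf}
Point stabilizers are finite. Let $k$ be the order of $g$, and let $K$ be the image of the group $\widetilde K$ of Lemma \ref{heis}. The element $g'^k$ has finite order and lies in the torsion-free group $K$, so $g'^k=1$.

Choose lifts $(g,\ell)$ and $(g',\ell')$ which are congruent modulo $\widetilde K$. Their $k$-th powers lie in $\Z$. Evaluating at $x$ and at $y$, we see that these integers are $k\ell(x)$ and $k\ell'(y)$. Their difference lies in $\widetilde K\cap\Z\subset k\Z$. Thus $\ell(x)-\ell'(y)$ is an integer.
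\end{pf}

\subsection{Split elements}\label{splitsec}

Let $\Gamma$ and $G$ be as in Theorem \ref{main}(a), and fix a point $x\in\B$ fixed by $G$.

A similitude representing a split element of $G$ acts on the line $x$ by an eigenvalue in $E$. Dividing by this eigenvalue gives a representative which is the identity on $x$. It is unitary, because its multiplier must be $1$. These representatives generate a group which embeds in $G$, hence a finite group. We choose the lattice $\Lambda$ to be stable under it.

Let $V^0\subset V$ be the space of invariants of this finite group, and let $V^+$ be its orthogonal complement. Then $V=V^0\oplus V^+$ and $x\subset V^0\otimes_{\sigma_1}\C$, so $V^+$ is totally positive definite. The space $V^+$ is spanned by eigenvectors of our representatives for eigenvalues different from $1$. We can therefore find a basis $v_1,\dots,v_m$ of $V^+$ contained in $\Lambda$, and split elements $g_i\in G$, such that
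\[
g_iv_i=\zeta_iv_i,\qquad \zeta_i\ne1 .
\]

\begin{lem}\label{commute}
The group $G$ commutes with the algebraic group $SU(V^0)$, acting trivially on $V^+$.
\end{lem}

\begin{pf}
The split elements of $G$ fix all negative lines of $V^0\otimes_{\sigma_1}\C$. By hypothesis, so does every element of $G$. A similitude representing such an element is thus scalar on $V^0$, and it preserves $V^+$.
\end{pf}

\begin{prop}\label{trap}
For every sufficiently large $N$ with $\Gamma(N)\subset\Gamma$, there is a subgroup $K_N\subset\Gamma(N)$, normal and of finite index in $\Gamma$, with the following property. For each $i$, every point of $\B$ fixed by an element of $g_iK_N$ lies on $D(v_i,N)$.
\end{prop}

\begin{pf}
Fix $i$ and put $D=D(v_i,N)$. The isometry $\zeta_i^{-1}g_i$ preserves $\Lambda$ and fixes $v_i$, so it permutes $S(v_i,N)$. The stabilizer $\Gamma_D$ of $D$ in $\Gamma$ therefore contains $g_i$ and $\Gamma(N)$.

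By Lemma \ref{finite}, when $N$ is large, $v_i$ is the only $w\in S(v_i,N)$ with $x\in H_w$. Let $e_x$ be a generator of $x$. Near $x$, the function $s$ is then a unit times
\[
\C u\mapsto h_1(u,v_i)/h_1(u,e_x).
\]
Composition with $g_i$ multiplies this last function by $\zeta_i$. Hence $j(g_i,x)=\zeta_i$.

Let $K$ be given by Proposition \ref{rotation} for $g_i$, and suppose that $g'\in g_iK$ fixes $y$. Then $s(y)=j(g',y)s(y)=\zeta_is(y)$, so $s(y)=0$.

It remains to take for $K_N$ the intersection of the $\Gamma$-conjugates of $\Gamma(N)$ and of the groups $K$ obtained for $i=1,\dots,m$.
\end{pf}

\section{Rationality lemma}

We keep the notation of \S\ref{splitsec}. Let $\alpha:G\to\Gamma$ be conjugate to the inclusion in every finite quotient of $\Gamma$. Fix $N_0\ge3$ with $\Gamma(N_0)\subset\Gamma$.

\begin{lem}\label{rat}
After replacing $\alpha$ by a $\Gamma$-conjugate, there is an element $\widehat\gamma\in\K(N_0)$ such that:
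\begin{enumerate}
\item $\widehat\gamma\,\alpha(g)\,\widehat\gamma^{-1}=g$ in $PU(V)(\Af)$ for all $g\in G$;
\item $\widehat\gamma^{-1}$ maps $V^+$ into $V\subset V\otimes_F\Af$.
\end{enumerate}
\end{lem}

\begin{pf}
Put $N_k=k!\,N_0$. For large $k$ the hypothesis on $\alpha$ provides $\gamma_k\in\Gamma$ with
\begin{equation}\label{approx}
\gamma_k\,\alpha(g)\,\gamma_k^{-1}\in gK_{N_k}\qquad\text{for all } g\in G .
\end{equation}
Passing to a subsequence, we may assume that all $\gamma_k$ lie in one coset $\Gamma(N_0)\gamma_*$. After conjugating $\alpha$ by $\gamma_*$, we may assume that $\gamma_k\in\Gamma(N_0)$. Passing to a further subsequence, $\gamma_k$ converges to an element $\widehat\gamma$ of the compact group $\K(N_0)$. As $K_{N_k}\subset\Gamma(N_k)$, assertion 1 follows from \eqref{approx}.

The finite group $\alpha(G)$ fixes a point $y\in\B$. The point $\gamma_ky$ is fixed by $\gamma_k\alpha(g_i)\gamma_k^{-1}$. By Proposition \ref{trap}, it lies on $H_{w_{k,i}}$ for some $w_{k,i}\in S(v_i,N_k)$.

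The vector $\gamma_k^{-1}w_{k,i}$ belongs to $\Lambda$, has norm $h(v_i)$, and its hyperplane passes through $y$. By Lemma \ref{finite}, it takes only finitely many values as $k$ varies. Passing to a subsequence once more, we may assume that for each $i$ it is a constant vector $v'_i\in\Lambda$. Then
\[
\gamma_kv'_i=w_{k,i}\equiv v_i \bmod N_k\Lambda .
\]
In the limit we get $\widehat\gamma v'_i=v_i$, which proves assertion 2.
\end{pf}

\section{Separation of conjugacy classes}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Construction of the conjugating element}

We prove (a). Take $\widehat\gamma$ as in Lemma \ref{rat}. The restriction of $\widehat\gamma^{-1}$ to $V^+$ is an $E$-linear isometric embedding into $V$. By Witt's theorem, it is the restriction of $\rho^{-1}$ for some $\rho\in U(V)$. Since $V^0\ne0$, we may multiply $\rho$ on the left by an element of $U(V^0)$ so that $\det\rho=1$.

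Now $\widehat\gamma\rho^{-1}$ is the identity on $V^+$, so it lies in $SU(V^0)(\Af)$. By strong approximation there are $u\in SU(V^0)$ and $\kappa\in\K(N_0)\cap SU(V^0)(\Af)$ with $u=\kappa\widehat\gamma\rho^{-1}$. Hence
\[
\gamma:=u\rho=\kappa\widehat\gamma\ \in\ SU(V)\cap\K(N_0)=\Gamma(N_0)\subset\Gamma .
\]
By Lemmas \ref{rat} and \ref{commute}, we have $\gamma\alpha(g)\gamma^{-1}=\kappa g\kappa^{-1}=g$ for every $g\in G$. This is the second assertion of (a).

For the first assertion, let $g$ be split of order $k$, and let $g'$ be conjugate to $g$ in all finite quotients. Then $g'^k=1$, because $\Gamma$ is residually finite. We apply the second assertion to $G=\langle g\rangle$ and $\alpha(g)=g'$.

\subsubsection{The case of level $1-\zeta$}

We prove (b). Let $p$ be the order of $\zeta$, and suppose that $\gamma\in U(\Lambda)$ is congruent to $1$ modulo $1-\zeta$ and has finite order in $PU(V_1)$. The scalars in $U(\Lambda)$ are roots of unity by Kronecker's theorem, so $\gamma$ itself has finite order.

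If $\lambda\ne1$ is an eigenvalue of $\gamma$, then $(1-\lambda)/(1-\zeta)$ is an algebraic integer. Thus $1-\lambda$ is not a unit above $p$, and the order of $\lambda$ is a power $p^b$. Comparing $p$-adic valuations gives
\[
\frac1{p^{b-1}(p-1)}\ge\frac1{p-1},
\]
so $b=1$ and $\lambda\in E$. All elements of finite order are therefore split, and (b) follows from (a).

\subsubsection{Congruence quotients}

We prove (c). Choose an $E$-line $L\subset V$ on which $h_1$ is negative, and a lattice $\Lambda$ compatible with the decomposition $V=L\oplus L^\perp$. Let $\iota$ act by $1$ on $L$ and by $-1$ on $L^\perp$. For $N\ge3$, put $\Gamma=\Gamma(N)\langle\iota\rangle$.

Write $\K'(N)=\K(N)\cap SU(L^\perp)(\Af)$. The group $W=SU(L^\perp)\cap\K'(1)$ is finite, since $L^\perp$ is totally definite.

For $u\in\K'(1)$, strong approximation gives $\rho\in SU(V)$ and $\kappa\in\K(N)$ with $\rho u=\kappa$. As $u$ commutes with $\iota$, we may set
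\[
\iota_u=\rho\iota\rho^{-1}=\kappa\iota\kappa^{-1}.
\]
This is a split involution lying in $\iota\Gamma(N)$. Moreover $\kappa$ is a limit of elements of $\Gamma(N)$, so $\iota_u$ is conjugate to $\iota$ in $\Gamma/\Gamma(M)$ for every multiple $M$ of $N$.

Let $\iota_{u'}$ be obtained in the same way from $u',\rho',\kappa'$, and suppose that $\iota_{u'}=\gamma\iota_u\gamma^{-1}$ in $\Gamma$. Since $\Gamma=\Gamma(N)\langle\iota_u\rangle$, we may take $\gamma\in\Gamma(N)$. Comparing fixed points in $\B$ shows that $\beta=\rho'^{-1}\gamma\rho$ preserves $L$. Also
\[
u'^{-1}\beta u=\kappa'^{-1}\gamma\kappa\in\K(N).
\]
So $\beta$ acts on $L$ by a root of unity congruent to $1$ modulo $N$, that is, trivially. It follows that $\beta\in W$ and $u'\in Wu\,\K'(N)$.

The involutions $\iota_u$ therefore fall into at least $[\K'(1):\K'(N)]/|W|$ conjugacy classes of $\Gamma$. Since $\dim L^\perp\ge2$, the group $\K'(1)$ is infinite, and this number is unbounded as $N$ varies. This completes the proof of Theorem \ref{main}.

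\subsection{Covers with prescribed singular points}

\begin{coro}
Let $\Gamma$ be a congruence lattice and let $G\subset\Gamma$ be a finite subgroup consisting of split elements. There is a subgroup $\Gamma'\supset G$ of finite index in $\Gamma$ in which every element of finite order is $\Gamma$-conjugate to an element of $G$.
\end{coro}

\begin{pf}
The arithmetic group $\Gamma$ has finitely many conjugacy classes of elements of finite order \cite[Chapter 4]{PR}. By Theorem \ref{main}(a), there is a normal subgroup $K$ of finite index such that those classes which miss $G$ also miss $GK$. Take $\Gamma'=GK$.
\end{pf}

For example, let $G$ be generated by a reflection in a point $x$. Then $\Gamma'\backslash\B$ is singular, its singularities are isolated, and they all lie above the image of $x$ in $\Gamma\backslash\B$.

\end{document}
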